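\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\TC}{\operatorname{TC}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[TC of unordered configuration spaces of aspherical manifolds]{Topological complexity of unordered configuration spaces of aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

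\begin{abstract}
We compute the topological complexity of unordered configuration spaces for a large class of manifolds of arbitrary dimension $d\ge2$. Let $M$ be a closed aspherical $d$-manifold. Suppose that $\pi_1(M)$ is linear, or more generally has bounded chains of centralizers, and that its finite index subgroups have trivial centre. Then, for all but finitely many $n$, the space of $n$ unordered points in $M$ has topological complexity $2(d-1)n+2$, and this drops to $2(d-1)n$ when $M$ is punctured. For an arbitrary closed aspherical manifold we find the value up to an error logarithmic in $n$. For $T^{d-1}\times\R$ we find it for every $n$. In dimension at least three it depends on the digits of $n$ in prime bases, and it differs from the value for ordered points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A motion planner on a space $X$ takes two points of $X$ and returns a path joining them. Unless $X$ is contractible, this cannot be done by one continuous rule. Farber's topological complexity $\TC(X)$ counts how many rules are needed \cite{Far03}. We use the reduced version, which is one less than the number of rules.

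The basic examples come from $n$ robots which move in a manifold $M$ without colliding. If the robots are labelled, their positions form the \emph{ordered configuration space}
\[
F(M,n)=\{(x_1,\dots,x_n)\in M^n \mid x_i\ne x_j\text{ for }i\ne j\}.
\]
If they are interchangeable, the relevant space is the \emph{unordered configuration space} $C(M,n)=F(M,n)/\sym_n$.

The ordered problem was solved for Euclidean spaces by Farber, Yuzvinsky and Grant \cite{FY,FG}, and for orientable surfaces by Cohen and Farber \cite{CF}. The unordered problem is much less understood; see the surveys \cite{Coh} and, for graphs, \cite{Knu}. The closest earlier work is that of Bianchi and Recio-Mitter \cite{BRM} on surfaces. They obtained the value $2n$ for punctured surfaces other than the disc, the annulus and the M\"obius band, the value $2n-1$ for the annulus, and the range $[2n,2n+2]$ for closed aspherical surfaces. For the disc, \cite{BRM} and \cite{Bia} together give the range $[2n-3,2n-2]$.

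Those results rest on the asphericity of the configuration spaces, which is lost in dimension $d\ge3$. The fundamental group is then $\pi_1(M)\wr\sym_n$, which has torsion. Exact answers may look out of reach, because the case of $C(\R^d,2)\simeq\R P^{d-1}$ already amounts to the immersion problem for projective spaces \cite{FTY}. We know of no published computation of $\TC(C(M,n))$ for infinitely many $n$ and a fixed manifold of dimension at least three.

In this paper we obtain exact answers in every dimension. All manifolds are smooth, connected and of dimension $d\ge2$. By a \emph{centralizer} in a group $\pi$ we mean the centralizer $Z_\pi(S)$ of any subset $S$, so that $\pi$ itself is one. Let $\lambda(\pi)$ be the supremum of the number of terms in a strictly increasing chain of non-trivial centralizers. A subgroup of $GL_r$ over a field has $\lambda\le r^2$, since a centralizer is determined by its linear span.

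\begin{thm}\label{thm:main}
Let $M$ be a closed aspherical $d$-manifold with fundamental group $\pi$. Assume that every finite index subgroup of $\pi$ has trivial centre and that $\lambda(\pi)<\infty$. Let $n$ be divisible by a prime power $m\ge\lambda(\pi)$, a condition which excludes only finitely many $n$.
\begin{itemize}
\item We have
\[\TC(C(M,n))=2(d-1)n+2.\]
\item If $P\subset M$ is finite and non-empty, then
\[\TC(C(M\setminus P,n))=2(d-1)n.\]
\item If $M$ is orientable, both formulas also hold for every closed orientable $d$-manifold which has a map of degree one to $M$.
\end{itemize}
\end{thm}

The theorem makes no assumption on $\TC(M)$, and $\pi$ may contain large abelian subgroups or products of free groups. Here are some special cases.

\begin{cor}\label{cor:examples}
The equality $\TC(C(M,n))=2(d-1)n+2$ holds for a closed $d$-manifold $M$ in each of the following cases.
\begin{enumerate}
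\item $M$ is locally symmetric of non-compact type, or is aspherical with linear fundamental group and $\chi(M)\neq0$, and $n$ is sufficiently large.
\item $M$ is an orientable $3$-manifold with an aspherical prime summand which is not Seifert fibred, and $n\notin\{1,2,3,6\}$.
\item $M$ is aspherical with word hyperbolic fundamental group, and $n\ge2$.
\end{enumerate}
\end{cor}

For closed surfaces of negative Euler characteristic, case (3) selects the largest of the three values left open in \cite{BRM}.

With no hypothesis on the fundamental group, the same method loses only a logarithmic term. Let $s_p(n)$ be the sum of the digits of $n$ in base $p$, and put
\[
D(n)=\min_{p\text{ prime}}s_p(n)\le\log_2(n+1).
\]

\begin{thm}\label{thm:all}
For every closed aspherical $d$-manifold $M$ and every $n\ge1$,
\[
2(d-1)n+1-(d-1)D(n)\le\TC(C(M,n))\le2(d-1)n+2.
\]
\end{thm}

When the fundamental group has a centre, digit sums can occur in the exact answer. We show this for the $d$-dimensional annulus $\A=T^{d-1}\times\R$. For $d=3$ this is the region of $\R^3$ between two nested tori.

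\begin{thm}\label{thm:annulus}
For all $d\ge2$ and $n\ge1$,
\[
\TC(C(\A,n))=2(d-1)n-(d-2)D(n)-1,\qquad \TC(F(\A,n))=dn-1.
\]
\end{thm}

\begin{rem}
For $d=2$ both numbers equal $2n-1$, as in \cite{BRM,CF}. The possibility is raised in \cite{BRM} that the ordered and unordered values agree for all surfaces. For $\A$ they differ whenever $d\ge3$ and $n\ge2$. The unordered value is then not even eventually linear in $n$: for $d=3$ and $n\geq 2$ it equals $4n-2$ exactly when $n$ is a prime power.
\end{rem}

The lower bounds make use of the torsion. We test a motion planner on pairs in which the initial configuration consists of small clusters of prime power size, while the final configuration is labelled. Permutations within a cluster are never conjugate to motions of labelled points, which is the kind of disjointness exploited by Grant, Lupton and Oprea \cite{GLO}. Stationary clusters give Theorem~\ref{thm:all}. For Theorem~\ref{thm:main} the clusters must also travel through $M$, and disjointness fails. However, a conjugacy involving one cluster constrains $m$ labelled points at once. We show that this costs $m$ dimensions, and that chains of centralizers recover fewer than $\lambda(\pi)$ of them.

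Several ingredients come from earlier work. Clusters and digit sums appear in the bounds of Vassiliev \cite{Vas} and Karasev \cite{Kar} for the Schwarz genus of $F(\R^d,n)\to C(\R^d,n)$. Those bounds were recently proved sharp by Callegaro and Salvetti \cite{CS} for $d=2$ and by Baris \cite{Bar} for all $d$, and we use the descent principle of \cite{CS}. The role of centralizers in the topological complexity of aspherical spaces was developed in \cite{FM,FGLO,Dra,EFMO}. Our motion planner for $\A$ builds on the decomposition used in \cite{BRM} for $d=2$.

Throughout the paper we write $q=d-1$.

\section{Topological complexity and group actions}\label{sec:actions}

In this section we turn motion planners into equivariant maps, and we record two dimension estimates.

\begin{defn}
The \emph{topological complexity} $\TC(X)$ is the least $k$ for which $X\times X$ is a union of $k+1$ open sets, over each of which the path fibration $X^I\to X\times X$ has a section.
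\end{defn}

By a \emph{$\Lambda$-complex} we mean a CW-complex on which a group $\Lambda$ permutes the cells, with each cell fixed pointwise by its stabilizer. Joins and products carry the CW-topology. The next lemma is standard \cite{Sch,FGLO}.

\begin{lem}\label{lem:join}
Let $\widehat X\to X$ be a regular covering of a manifold, with group $G$. If $\TC(X)\le k$, then there is a $(G\times G)$-map from $\widehat X\times\widehat X$ to the $k$-dimensional join $Y=G^{*(k+1)}$. Here $(a,b)$ acts on each copy of $G$ by $g\mapsto agb^{-1}$.
\end{lem}

\begin{proof}
Let $U_0,\dots,U_k$ be the domains of the local sections. For $(x,y)\in\widehat X\times\widehat X$ over $U_i$, lift the chosen path so that it starts at $x$. It ends at $g_i(x,y)y$ for a unique $g_i(x,y)\in G$. The function $g_i$ is locally constant and satisfies $g_i(ax,by)=ag_i(x,y)b^{-1}$. Combine the $g_i$ by a partition of unity subordinate to the cover.
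\end{proof}

We write $H_*^\Lambda$ for Borel equivariant homology with coefficients in a $\Lambda$-module. For a covering space action this is the homology of the quotient with local coefficients. The spectral sequence of the skeletal filtration \cite[VII.7]{Bro} gives the following.

\begin{lem}\label{lem:vanish}
Let $(Z,Z')$ be a pair of $\Lambda$-complexes. If $\dim\sigma+\cd\Lambda_\sigma<j$ for every cell $\sigma$ not contained in $Z'$, then $H_j^\Lambda(Z,Z')=0$ for all coefficients.
\end{lem}

The stabilizers which we shall meet have a special form. Call a subgroup of $\pi^\ell$ \emph{tied} if it is the solution set of a system of equations, each of the form $a_i=1$ or $a_i=ga_jg^{-1}$ with $g\in\pi$. We allow $i=j$.

\begin{lem}\label{lem:chains}
Let $H_0<\dots<H_r$ be a strictly increasing chain of non-trivial tied subgroups of $\pi^\ell$. If $H_r$ projects non-trivially to exactly $s$ factors, then $r+1\le\lambda(\pi)s$.
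\end{lem}

\begin{proof}
For a subgroup $H\le\pi^\ell$ put
\[
H(i)=\pr_i\{a\in H\mid a_1=\dots=a_{i-1}=1\}.
\]
If $H$ is tied, then $H(i)$ is trivial or a centralizer. To see this, regard the equations $a_i=ga_jg^{-1}$ as the edges of a graph on $\{1,\dots,\ell\}$. Different components impose independent conditions, and on each component a solution is determined by its first coordinate. So $H(i)=1$ unless $i$ is the first index of a component which carries no equation $a_j=1$. In that remaining case, the only conditions on $a_i$ are that it commute with the elements of $\pi$ read along closed edge paths at $i$.

Suppose that $H\le H'$ and $H(i)=H'(i)$ for all $i$. We can then make the coordinates of any element of $H'$ trivial, one after another, by multiplying it by elements of $H$. Hence $H=H'$.

Define the height of a subgroup of $\pi$ as the largest number of terms in a chain of non-trivial centralizers contained in it. The sum of the heights of $H_t(1),\dots,H_t(\ell)$ increases strictly with $t$. It is at least $1$ for $t=0$ and at most $\lambda(\pi)s$ for $t=r$.
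\end{proof}

\section{Clusters and collisions}\label{sec:clusters}

In this section we construct the homology class on which the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:all} are based.

\subsection{The Euler class of a cluster}

Fix a prime $p$. For a product of symmetric groups, let $L$ be the module $\Fp$ twisted by the $q$-th power of the total sign. Thus $L\otimes L=\Fp$. Let $e_m\in H^{q(m-1)}(\sym_m;L)$ be the Euler class of the sum of $q$ copies of the reduced real permutation representation, with $e_1=1$. The following is due to Vassiliev \cite{Vas} for $d=2$.

\begin{thm}[Blagojevi\'c--Ziegler {\cite[Sections 3 and 4]{BZ}}]\label{thm:BZ}
The space $C(\R^d,m)$ is homotopy equivalent to a finite complex of dimension $q(m-1)$ with one top cell. If $m$ is a power of $p$, then $H^{q(m-1)}(C(\R^d,m);L)\cong\Fp$, generated by the image of $e_m$.
\end{thm}

In their model the Euler cocycle takes the value $1$ on the top cell, and the coboundaries are the combinations of the numbers $\binom mi$ with $0<i<m$.

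Given powers $m_1,\dots,m_\ell$ of $p$ with sum $n$, we put
\begin{equation}\label{eq:S}
S=\prod_i\sym_{m_i},\qquad h=q(n-\ell),\qquad e=e_{m_1}\times\dots\times e_{m_\ell}\in H^h(S;L).
\end{equation}
By the K\"unneth formula, the homology of $\prod_iC(\R^d,m_i)$ with coefficients in $L$ vanishes above degree $h$. In degree $h$, evaluation of $e$ identifies it with $\Fp$.

\subsection{The collision complex}\label{sub:collision}

For the rest of this section and for Section~\ref{sec:lower} we fix a closed Riemannian $d$-manifold $M$, not necessarily aspherical, and a surjection $\pi_1(M)\to\pi$. We assume the following.
\begin{itemize}
\item[(E)] We have $\cd\pi\le d$, the mod $p$ orientation system of $M$ comes from a $\pi$-module $\OO$, and the fundamental class of $M$ has non-zero image in $H_d(\pi;\OO)$.
\end{itemize}
We also fix a finite set $P\subset M$, and put $\eps=1$ if $P$ is empty and $\eps=0$ otherwise. Let $\widehat M\to M$ be the covering with group $\pi$, and let $\widehat P$ be the preimage of $P$. The preimage $\widehat F_n\subset\widehat M^n$ of $F(M\setminus P,n)$ is a regular covering of $C(M\setminus P,n)$ with group
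\[
G=\pi^n\rtimes\sym_n.
\]

Let $J=\{1,\dots,N\}$ be divided into $c$ non-empty \emph{parts}; we shall need $c=1$ and $c=2$. Put $\Gamma=\pi^J$, and write $\OO$ also for the external tensor power of $\OO$, which is a $\Gamma$-module. Let $\widehat F_J\subset\widehat M^J$ be the product of the spaces $\widehat F_{|J'|}$ over the parts $J'$. Thus points in different parts are allowed to collide.

For $i\in J$ consider the set
\[
\Omega_i=\widehat P\ \sqcup\ \{(g,j)\mid g\in\pi,\ j<i,\ j\text{ in the same part as }i\}.
\]
An element $\gamma\in\Gamma$ acts on $\widehat P$ through $\gamma_i$, and sends $(g,j)$ to $(\gamma_ig\gamma_j^{-1},j)$. Given $x\in\widehat M^J$, each $\omega\in\Omega_i$ names a point $\omega(x)\in\widehat M$, namely $\omega$ itself if $\omega\in\widehat P$, and $gx_j$ if $\omega=(g,j)$. Put
\[
r_i(x)=\min_{\omega\in\Omega_i}\operatorname{dist}(x_i,\omega(x)),
\]
with $r_i=\infty$ if $\Omega_i$ is empty. These functions are continuous and $\Gamma$-invariant, and $\widehat F_J$ is the set on which they are all positive.

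\begin{defn}
The \emph{collision complex} $W$ is the join of the non-empty sets $\Omega_i$. We write $K$ for the cone on $W$, with $\Gamma$ fixing the apex.
\end{defn}

The set $\Omega_i$ is empty exactly when $P$ is empty and $i$ is the first index of its part. Hence
\begin{equation}\label{eq:dimK}
\dim K=N-c\eps.
\end{equation}
Apart from the apex, a simplex $\tau$ of $K$ has one vertex in $\Omega_i$ for each $i$ in some set $I(\tau)\subset J$. Its stabilizer is defined by one equation for each $i\in I(\tau)$. This equation is $\gamma_i=1$, or $\gamma_i=g\gamma_jg^{-1}$ with $j<i$ in the same part. Therefore projection gives an isomorphism
\begin{equation}\label{eq:stab}
\Gamma_\tau\cong\pi^{J\setminus I(\tau)}.
\end{equation}

\begin{lem}\label{lem:z}
The fundamental class of $M^J$ has non-zero image $z$ under
\[
H_{dN}(M^J;\OO)\to H_{dN}(\Gamma;\OO)=H^\Gamma_{dN}(K;\OO)\to H^\Gamma_{dN}(K,W;\OO).
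\]
\end{lem}

\begin{proof}
The image in $H_{dN}(\Gamma;\OO)$ is non-zero by (E) and the K\"unneth formula. By \eqref{eq:stab}, a simplex $\tau$ of $W$ with $t$ vertices satisfies
\[\dim\tau+\cd\Gamma_\tau\le t-1+d(N-t)<dN.\]
So $H^\Gamma_{dN}(W;\OO)=0$ by Lemma~\ref{lem:vanish}, and the last map is injective.
\end{proof}

\begin{lem}\label{lem:phi}
There is a $\Gamma$-map $\varphi\colon\widehat M^J\to K$ which sends an invariant open neighbourhood $V$ of $\widehat M^J\setminus\widehat F_J$ into $W$.
\end{lem}

\begin{proof}
Choose $\eta_0>0$ smaller than the injectivity radius of $M$ and than the distances between distinct points of $P$. Put $\eta_i=5^{-i}\eta_0$. Let $u_i$ be the function of $r_i$ which equals $1$ for $r_i\le\eta_i$, equals $0$ for $r_i\ge2\eta_i$, and is linear in between. Set
\[
t_i=u_i\prod_{j<i}(1-u_j),\qquad\text{so that}\qquad 1-\sum_it_i=\prod_i(1-u_i).
\]

Suppose that $t_i(x)>0$. Then $r_j(x)>\eta_{i-1}$ for all $j<i$, so the points named by distinct elements of $\Omega_i$ are more than $\eta_{i-1}=5\eta_i$ apart. Since also $r_i(x)<2\eta_i$, exactly one element $\omega_i^x\in\Omega_i$ names a point within distance $2\eta_i$ of $x_i$. This element depends equivariantly on $x$, and it is locally constant on $\{t_i>0\}$.

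Let $\varphi(x)$ have weight $t_i(x)$ at $\omega_i^x$ and the remaining weight at the apex. Locally only finitely many vertices occur, so $\varphi$ is continuous. The weight at the apex vanishes on $V=\bigcup_i\{r_i<\eta_i\}$.
\end{proof}

\subsection{The test class}\label{sub:test}

Take $S$, $h$ and $e$ as in \eqref{eq:S}, and put $\Lambda=\Gamma\times S$. Let $\xi_1,\dots,\xi_\ell$ be real vector bundles of rank $d$ on $M^J$, pulled back to $\widehat M^J$. Define
\[
E=\{(x,v_1,\dots,v_\ell)\mid x\in\widehat M^J,\ v_i\in F((\xi_i)_x,m_i)\},
\]
and let $E_0$ be the part of $E$ over $\widehat F_J$. The group $\Lambda$ acts on $E$ by covering transformations. We let $S$ act trivially on $K$.

For any $\Lambda$-pair $(Z,Z')$ with a $\Lambda$-map to $(K,W)$, let $\theta$ be the composite
\[
\theta\colon H^\Lambda_{dN+h}(Z,Z';\OO\otimes L)\xrightarrow{\ e\,\cap\ }H^\Lambda_{dN}(Z,Z';\OO)\longrightarrow H^\Gamma_{dN}(K,W;\OO).
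\]
The second arrow uses the projection $\Lambda\to\Gamma$. The map $\theta$ is natural for $\Lambda$-maps of pairs over $(K,W)$.

\begin{lem}\label{lem:test}
If there is a $\Lambda$-map $\psi\colon E_0\to Y$ to a $\Lambda$-complex $Y$, then there is a class
\[
\zeta\in H^\Lambda_{dN+h}(Y\times K,Y\times W;\OO\otimes L)\qquad\text{with}\qquad\theta(\zeta)=z\ne0.
\]
\end{lem}

\begin{proof}
The projection $f\colon E\to\widehat M^J$ induces a bundle $E/\Lambda\to M^J$ with fibre $\prod_iC(\R^d,m_i)$. The class $e$ is defined on the total space, so it trivializes the local system formed by the groups $H_h(-;L)$ of the fibres. In the Serre spectral sequence, the corner term of bidegree $(dN,h)$ is the only one of its total degree, and no differential affects it. Thus $\beta\mapsto f_*(e\cap\beta)$ is an isomorphism
\[
H^\Lambda_{dN+h}(E;\OO\otimes L)\cong H_{dN}(M^J;\OO).
\]
Let $\beta$ correspond to the fundamental class. By excision it determines a class $\beta_0$ in
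\[
H^\Lambda_{dN+h}(E,f^{-1}V;\OO\otimes L)\cong H^\Lambda_{dN+h}(E_0,E_0\cap f^{-1}V;\OO\otimes L).
\]
Both pairs map to $(K,W)$ by $\varphi f$, and $\theta(\beta_0)=z$ by the choice of $\beta$. Take $\zeta$ to be the image of $\beta_0$ under $(\psi,\varphi f)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We keep the notation and hypothesis (E) of Section~\ref{sub:collision}. We begin with stationary clusters.

\begin{thm}\label{thm:lowerall}
For every $n\ge1$,
\[
\TC(C(M\setminus P,n))\ge2qn+\eps-q\,s_p(n).
\]
\end{thm}

\begin{proof}
Write $n$ as a sum of $\ell=s_p(n)$ powers $m_i$ of $p$. Let $J$ have $n$ elements and one part, and let the bundles $\xi_i$ be trivial. Then $E_0=\widehat F_n\times\prod_iF(\R^d,m_i)$ and $\Lambda=\pi^n\times S$.

Choose $\ell$ disjoint charts $\R^d\hookrightarrow M\setminus P$ and lift them to $\widehat M$. Placing $v_i$ in the $i$-th chart gives a point $\kappa(v)\in\widehat F_n$. The map $E_0\to\widehat F_n\times\widehat F_n$ given by $(x,v)\mapsto(\kappa(v),x)$ is equivariant for
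\[
\Lambda\to G\times G,\qquad(b,\sigma)\mapsto(\sigma,b).
\]
Put $k=\TC(C(M\setminus P,n))$. Lemma~\ref{lem:join} gives a $\Lambda$-map $E_0\to Y=G^{*(k+1)}$.

If $(b,\sigma)$ fixes a vertex $g$ of $Y$, then $\sigma=gbg^{-1}$ lies in the normal subgroup $\pi^n$. Hence $\sigma=1$ and $b=1$. So $\Lambda$ acts freely on $Y\times K$, which has dimension $k+n-\eps$ by \eqref{eq:dimK}. Lemmas~\ref{lem:test} and~\ref{lem:vanish} now give $k+n-\eps\ge dn+q(n-\ell)$, as required.
\end{proof}

Next we let the clusters move.

\begin{thm}\label{thm:lowermain}
Assume in addition that $\cd Z_\pi(g)\le d-1$ for all $g\ne1$, and that $\lambda=\lambda(\pi)$ is finite. If $n$ is divisible by a power $m\ge\lambda$ of $p$, then
\[
\TC(C(M\setminus P,n))\ge2qn+2\eps.
\]
\end{thm}

\begin{proof}
Put $\ell=n/m$ and $m_1=\dots=m_\ell=m$. Let $J$ have two parts, $J_1=\{1,\dots,\ell\}$ and a part $J_2$ with $n$ elements. So $N=\ell+n$, and
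\begin{equation}\label{eq:degree}
dN+h=(q+1)(\ell+n)+q(n-\ell)=2qn+N.
\end{equation}
We write elements of $\Gamma$ as $(a,b)$ with $a\in\pi^{J_1}$ and $b\in\pi^{J_2}$. For $i\in J_1$, let $\xi_i$ be the tangent bundle of the $i$-th factor of $M^J$.

Suppose for a contradiction that $\TC(C(M\setminus P,n))\le k$, where $k=2qn+2\eps-1$.

\medskip\noindent\textit{Step 1: the equivariant map and its stabilizers.}
For $x\in\widehat F_J$, let $\delta(x)$ be one third of the minimum of $\eta_0$ and the numbers $r_i(x)$ with $i\in J_1$. For $(x,v)\in E_0$ consider the $n$ points
\[
\exp_{x_i}\Bigl(\frac{\delta(x)\,v_{i,t}}{1+|v_{i,t}|}\Bigr),\qquad i\in J_1,\quad1\le t\le m.
\]
They project to distinct points of $M\setminus P$, so they form a point $\kappa(x,v)\in\widehat F_n$. The map $E_0\to\widehat F_n\times\widehat F_n$ given by $(x,v)\mapsto(\kappa(x,v),(x_j)_{j\in J_2})$ is equivariant for
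\[
\Lambda\to G\times G,\qquad(a,b,\sigma)\mapsto(\iota(a)\sigma,b).
\]
Here $\iota\colon\pi^\ell\to\pi^n$ repeats each coordinate $m$ times. Lemma~\ref{lem:join} gives a $\Lambda$-map $E_0\to Y=G^{*(k+1)}$, and Lemma~\ref{lem:test} gives a class $\zeta$ with $\theta(\zeta)\ne0$.

The element $(a,b,\sigma)$ fixes a vertex $g$ of $Y$ exactly when $\iota(a)\sigma=gbg^{-1}$. This forces $\sigma=1$. The stabilizer of $g$ is therefore a subgroup of $\Gamma$ of the form
\begin{equation}\label{eq:graph}
\{(a,b)\mid b_j=g_j\,a_{\alpha(j)}\,g_j^{-1}\text{ for all }j\in J_2\},
\end{equation}
where $g_j\in\pi$ and $\alpha\colon J_2\to J_1$ is an $m$-to-one map.

Let $\PP$ be the poset of non-trivial stabilizers of cells of $Y\times K$, ordered by inclusion. Each $H\in\PP$ lies in a group \eqref{eq:graph}, and it is cut out of that group by further equations from \eqref{eq:graph} and from the vertices of $K$. After substituting for the $b_j$, we obtain two facts.
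\begin{enumerate}
\item[(a)] The projection $H\to\pi^{J_1}$ is injective, and its image is tied.
\item[(b)] If $\pr_iH\neq1$ for exactly $s$ indices $i\in J_1$, then $\pr_jH\neq1$ for exactly $ms$ indices $j\in J_2$.
\end{enumerate}

\medskip\noindent\textit{Step 2: the class comes from the singular set.}
Let $\Sigma\subset Y\times K$ be the subcomplex of cells with non-trivial stabilizer, and let $\Sigma'=\Sigma\cap(Y\times W)$. By \eqref{eq:dimK} and \eqref{eq:degree},
\[
\dim(Y\times K)=k+N-2\eps<dN+h.
\]
By Lemma~\ref{lem:vanish}, the equivariant homology of the pair $(Y\times K,(Y\times W)\cup\Sigma)$ vanishes in degree $dN+h$. The exact sequence of the triple and excision show that $\zeta$ comes from $H^\Lambda_{dN+h}(\Sigma,\Sigma';\OO\otimes L)$.

\medskip\noindent\textit{Step 3: replacing $Y$ by the poset of stabilizers.}
We use the usual comparison between a singular set and a poset of subgroups, as in \cite[Chapter IX]{Bro}. The group $\Lambda$ acts by conjugation on the order complex $|\PP|$, and $S$ acts trivially. For a $\Lambda$-complex $Z$ define
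\[
\Theta(Z)=\bigcup_{H_0<\dots<H_r}[H_0,\dots,H_r]\times Z^{H_r}\ \subset\ |\PP|\times Z.
\]
This is a $\Lambda$-subcomplex, and it is natural in $Z$.

The part of $\Theta(\Sigma)$ over an open cell with stabilizer $H$ is the product of that cell with $|\PP_{\le H}|$. The latter complex is a cone, because $H\in\PP$. Filtering by the skeleta of $\Sigma$ shows that $\Theta(\Sigma)\to\Sigma$ is an integral homology equivalence, and the same holds for $\Sigma'$. These maps therefore induce isomorphisms in equivariant homology, and $\zeta$ comes from the pair $(\Theta(\Sigma),\Theta(\Sigma'))$.

The map from this pair to $(K,W)$ factors through $(\Theta(K),\Theta(W))$, on which $S$ acts trivially. It follows that $\theta(\zeta)$ lies in the image of
\begin{equation}\label{eq:theta}
H^\Gamma_{dN}(\Theta(K),\Theta(W);\OO).
\end{equation}

\medskip\noindent\textit{Step 4: the dimension count.}
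We show that the group \eqref{eq:theta} is zero. A cell of $\Theta(K)$ outside $\Theta(W)$ has the form $[H_0,\dots,H_r]\times\tau$, where $\tau$ contains the apex. Its dimension is $r+|I|$, where $I=I(\tau)$. Its stabilizer $A\le\Gamma$ fixes $\tau$ and normalizes $H=H_r$. Let $s$ be the number attached to $H$ in (b). By (a) and Lemma~\ref{lem:chains},
\begin{equation}\label{eq:r}
r\le\lambda s-1.
\end{equation}

Consider the projection $A\to\pi^{J_1}$. The equations defining $\Gamma_\tau$ never relate the two parts, so the image of $A$ embeds in $\pi^{J_1\setminus I}$. An element $(1,b)$ of the kernel normalizes $H$ and does not change the $J_1$-coordinates of its elements. By (a), it centralizes $H$. Hence $b_j\in Z_\pi(\pr_jH)$ for every $j\in J_2$. By \eqref{eq:stab}, the kernel embeds in $\prod_{j\in J_2\setminus I}Z_\pi(\pr_jH)$. Since cohomological dimension is subadditive in extensions,
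\[
|I|+\cd A\le\sum_{i\in I}1+\sum_{i\in J_1\setminus I}d+\sum_{j\in J_2\setminus I}\cd Z_\pi(\pr_jH).
\]

Each of the $N$ indices contributes at most $d$ to the right-hand side. An index $j\in J_2$ with $\pr_jH\ne1$ contributes at most $d-1$: if $j\in I$ this holds because $d\ge2$, and otherwise it holds by the hypothesis on centralizers. By (b) there are $ms$ such indices. Together with \eqref{eq:r} and $m\ge\lambda$, this gives
\[
r+|I|+\cd A\le(\lambda s-1)+dN-ms<dN.
\]
By Lemma~\ref{lem:vanish} the group \eqref{eq:theta} vanishes. This contradicts $\theta(\zeta)\ne0$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Let $X$ be a manifold. By Schwarz's theorem \cite{Sch}, $\TC(X)\le k$ holds exactly when the $(k+1)$-fold fibrewise join of the path fibration has a section. The fibre of this join is $(k-1)$-connected. We first recall the resulting dimension bound.

\begin{lem}\label{lem:upper}
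Let $M'$ be a $d$-manifold without boundary. Put $\eps=1$ if $M'$ is closed and $\eps=0$ otherwise. Let $X$ be the quotient of $F(M',n)$ by a subgroup of $\sym_n$. Then the cohomology of $X\times X$ with any local coefficients vanishes above degree $2qn+2\eps$. In particular $\TC(X)\le2qn+2\eps$.
\end{lem}

\begin{proof}
A non-compact $d$-manifold is homotopy equivalent to a complex of dimension at most $q$. This applies to the fibres of the Fadell--Neuwirth fibrations \cite{FN}. The Serre spectral sequence then gives the vanishing for $F(M',n)\times F(M',n)$.

Since $X\times X$ is a manifold, there is a largest $j$ for which $H^j(X\times X;-)$ is a non-zero functor on local systems, and this functor is right exact. Every local system on $X\times X$ is a quotient of the direct image of its pullback to the finite covering $F(M',n)\times F(M',n)$. So that covering has non-zero cohomology in degree $j$ for some coefficients, and $j\le2qn+2\eps$. The last assertion follows by obstruction theory.
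\end{proof}

For the annulus we need to pass from finite coverings back to the base. The next lemma is a version of \cite[Proposition 5.1]{CS}, with cohomological dimension in place of dimension. We include the stable homotopy proof; compare \cite{KW}.

\begin{lem}\label{lem:descent}
Consider a fibration over a manifold $B$ whose fibre $\Phi$ is $(k-1)$-connected, with $k\ge2$. Assume that the cohomology of $B$ with any local coefficients vanishes in degrees at least $2k$. Suppose that the fibration acquires a section over each of finitely many finite coverings of $B$, whose degrees have greatest common divisor $1$. Then it has a section.
\end{lem}

\begin{proof}
Write $Q=\Omega^\infty\Sigma^\infty$, and let $Q_1\Phi$ be the homotopy fibre of the augmentation $Q(\Phi_+)\to QS^0$ over the identity element. After a choice of base point, the natural map $\Phi\to Q_1\Phi$ becomes the stabilization $\Phi\to Q\Phi$. By Freudenthal's theorem its homotopy fibre is $(2k-2)$-connected. Apply these constructions fibrewise. By obstruction theory it suffices to find a section of the fibration with fibre $Q_1\Phi$.

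The homotopy classes of sections of the fibration with fibre $Q(\Phi_+)$ form a module over the stable cohomotopy ring $[B,QS^0]$. The augmentation is a module map to this ring, and we need $1$ to lie in its image. The transfer of a section over a finite covering is an element of the module, and its augmentation has the same degree as the covering. So an integer combination of these transfers has an augmentation $u$ of degree $1$. Since $B$ is connected and finite-dimensional, $u-1$ is nilpotent. Hence $u$ is a unit, and the augmentation is onto.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:proofs}

If $M$ is closed and aspherical, then (E) holds for $\pi=\pi_1(M)$ and every prime. If $M'\to M$ is a map of degree one between closed orientable manifolds, then $\pi_1(M')\to\pi$ is onto and also satisfies (E) for every prime.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
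An element $g\ne1$ is central in $Z_\pi(g)$, so this subgroup has infinite index. The corresponding covering of $M$ is a non-compact aspherical $d$-manifold, and hence $\cd Z_\pi(g)\le d-1$. Theorem~\ref{thm:lowermain} gives all the lower bounds, and Lemma~\ref{lem:upper} gives the matching upper bounds. An integer $n$ which has no prime power divisor $m\ge\lambda(\pi)$ divides $\operatorname{lcm}(1,\dots,\lambda(\pi)-1)$, so there are only finitely many exceptions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In case (1) the group $\pi_1(M)$ is linear. Its finite index subgroups have trivial centre by the Borel density theorem in the locally symmetric case, and by Gottlieb's theorem \cite{Got} when $\chi(M)\ne0$.

In case (2) there is a map of degree one from $M$ to the given summand $M_0$. A closed orientable aspherical $3$-manifold is Seifert fibred if the fundamental group of some finite covering has non-trivial centre. This follows from the theorems of Casson--Jungreis, Gabai and Scott; see \cite{AFW}. So $M_0$ satisfies the condition on centres. Hillman \cite{Hil} proved that a strictly increasing chain of centralizers $C_0<\dots<C_r$ in a $3$-dimensional Poincar\'e duality group has $r\le4$. In $\pi_1(M_0)$ the trivial subgroup is a centralizer, and so $\lambda\le4$. Only divisors of $6$ are excluded.

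In case (3) the group is torsion-free, hyperbolic and not cyclic. Its proper non-trivial centralizers are the maximal cyclic subgroups. They have infinite index, and $\lambda=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Theorem~\ref{thm:lowerall} with $P=\emptyset$ and a prime $p$ for which $s_p(n)=D(n)$. The upper bound is Lemma~\ref{lem:upper}.
\end{proof}

\section{Motion planner for the annulus}\label{sec:annulus}

Let $T=(\R/\Z)^q$ and $\A=T\times\R$. We call the last coordinate the \emph{height}, and the sets $\{t\}\times\R$ the \emph{vertical lines}. For positive integers $\nu=(n_1,\dots,n_r)$ with sum $n$, put
\[
X_\nu=F(\A,n)/\sym_\nu,\qquad\sym_\nu=\prod_i\sym_{n_i},\qquad D(\nu)=\min_{p\text{ prime}}\sum_is_p(n_i).
\]
A point of $X_\nu$ is a configuration with $n_i$ points of \emph{colour} $i$. Theorem~\ref{thm:annulus} consists of the cases $\nu=(n)$ and $\nu=(1,\dots,1)$ of the following result.

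\begin{thm}\label{thm:mixed}
We have $\TC(X_\nu)=2qn-(q-1)D(\nu)-1$.
\end{thm}

We first construct an explicit motion planner which saves $q-1$ rules for each colour. We then split the colours into groups of prime power size and apply Lemma~\ref{lem:descent}. The lower bound comes last.

\subsection{Local motion planners}

Let $\mu=(m_1,\dots,m_\ell)$ be any tuple of positive integers with sum $n$. For $(x,y)\in X_\mu\times X_\mu$ and $1\le a\le q$, let $V_a\subset\R/\Z$ be the set of $a$-th coordinates of all points of $x$ and $y$.

\begin{lem}\label{lem:local}
Fix integers $\delta_1,\dots,\delta_q\geq1$. The path fibration of $X_\mu$ has a section over the set of pairs which satisfy $|V_a|=\delta_a$ for all $a$.
\end{lem}

\begin{proof}
On this set the pattern of coincidences among the $a$-th coordinates is locally constant. This makes the following two deformations continuous.

First lift $V_a$ to real numbers $w_1<\dots<w_\delta<w_1+1$, where $\delta=\delta_a$. Move each $w_i$ linearly to
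\[
\frac i\delta+\frac1\delta\sum_{j=1}^\delta\Bigl(w_j-\frac j\delta\Bigr).
\]
The induced motion in $\R/\Z$ does not depend on the choice of $w_1$, and it keeps distinct values distinct. Doing this for every $a$ makes each $V_a$ equally spaced. Next, on each vertical line, move the points of $x$ to the heights $1,2,\dots$ without changing their order. Do the same for $y$.

The resulting pairs lie in finitely many orbits of the diagonal translation action of $T$. These orbits are compact and disjoint, so it suffices to find a section over one orbit $T\cdot(x,y)$. The stabilizer $T_0$ of $(x,y)$ is finite and acts freely on $\A$. The $T_0$-invariant configurations in $X_\mu$ form a coloured configuration space of the connected $d$-manifold $\A/T_0$. This space is path-connected, because $d\ge2$. Choose a path $\gamma$ from $x$ to $y$ through $T_0$-invariant configurations. Then $t\cdot(x,y)\mapsto t\cdot\gamma$ is a well-defined continuous section.
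\end{proof}

\subsection{Decomposition of $X_\mu\times X_\mu$}

\begin{lem}\label{lem:planner}
If $\mu$ has $\ell$ colours, then $\TC(X_\mu)\le2qn-(q-1)\ell-1$.
\end{lem}

\begin{proof}
Given $(x,y)$, join two colours by an edge if points of these colours share a vertical line in $x$, or share one in $y$. Let $\BB=\BB(x,y)$ be the set of components of this graph, which we call \emph{blocks}. For a set $B$ of colours, let $\delta_{B,a}$ be the number of distinct $a$-th coordinates among the points of $x$ and $y$ with colours in $B$. Define
\[
\deg(x,y)=\sum_{B\in\BB}\sum_{a=1}^q\delta_{B,a}-(q-1)|\BB|.
\]

Suppose that a block $B$ is divided into non-empty sets $B_1,\dots,B_t$. Their sets of $a$-th coordinates have a connected intersection graph, and therefore
\begin{equation}\label{eq:union}
\delta_{B,a}\le\sum_{i=1}^t\delta_{B_i,a}-(t-1).
\end{equation}
Dividing every block into single colours gives $\sum_B\delta_{B,a}\le2n-\ell+|\BB|$. Since also $\delta_{B,a}\ge1$ and $1\le|\BB|\le\ell$, we obtain
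\begin{equation}\label{eq:range}
1\le\deg(x,y)\le2qn-(q-1)\ell.
\end{equation}

Now let $(x',y')$ be sufficiently close to $(x,y)$. Then $\BB'=\BB(x',y')$ refines $\BB$, and none of the numbers $\delta_{B,a}$ decreases, for any set $B$ of colours. Applying \eqref{eq:union} at $(x,y)$ to this refinement gives
\[
\deg(x',y')-\deg(x,y)\ge\bigl(q-(q-1)\bigr)\bigl(|\BB'|-|\BB|\bigr)\ge0.
\]
If the two degrees are equal, then $\BB'=\BB$ and the numbers $\delta_{B,a}$ with $B\in\BB$ are unchanged. So these data are locally constant on each level set of $\deg$, and we may define a section separately for each of their values.

Fix these data and number the blocks. Choose increasing homeomorphisms $f_j\colon\R\to(j,j+1)$. In both $x$ and $y$, move each point of the $j$-th block linearly from its height $u$ to the height $f_j(u)$. No collision occurs: within a block the order on each vertical line is preserved, and points of different blocks in the same configuration never share a vertical line. The blocks now occupy disjoint copies $T\times(j,j+1)$ of $\A$, and the numbers $\delta_{B,a}$ have not changed. Apply Lemma~\ref{lem:local} in each copy.

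We have found a section over each level set of $\deg$. The level sets are locally closed and semialgebraic, so they are Euclidean neighbourhood retracts. For a manifold $X$, a partition of $X\times X$ into $k+1$ such sets with sections implies $\TC(X)\le k$; see \cite{Far06}. The lemma follows from \eqref{eq:range}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mixed}}

Put $k=2qn-(q-1)D(\nu)-1$. For a prime $p$, let $\mu(p)$ be obtained from $\nu$ by splitting each $n_i$ into $s_p(n_i)$ powers of $p$ according to its digits.

\begin{proof}[Upper bound]
For $n=1$ use Lemma~\ref{lem:planner} directly. Let $n\ge2$. Each $\mu(p)$ has at least $D(\nu)$ colours, so $\TC(X_{\mu(p)})\le k$ by Lemma~\ref{lem:planner}. Paths in $X_{\mu(p)}$ project to paths in $X_\nu$. Hence the $(k+1)$-fold join of the path fibration of $X_\nu$ acquires a section over the covering
\[
X_{\mu(p)}\times X_{\mu(p)}\to X_\nu\times X_\nu.
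\]
The exponent of $p$ in $j!$ is $(j-s_p(j))/(p-1)$, so this covering has degree prime to $p$. Thus finitely many of these coverings have degrees with greatest common divisor $1$.

Since $D(\nu)\le n$, we have $2k-2qn\ge2n-2>0$, and in particular $k\geq2$. By Lemma~\ref{lem:upper}, the cohomology of $X_\nu\times X_\nu$ vanishes in degrees at least $2k$. Lemma~\ref{lem:descent} now gives $\TC(X_\nu)\le k$.
\end{proof}

\begin{proof}[Lower bound]
Choose $p$ so that $\mu(p)=(m_1,\dots,m_\ell)$ has $\ell=D(\nu)$, and take $S$, $h$ and $e$ as in \eqref{eq:S}. Then
\[
k=(h+qn)+(\ell-1).
\]
The universal covering of $\A$ is $\R^d$. Let $\widehat F\subset F(\R^d,n)$ be the preimage of $F(\A,n)$. It is a regular covering of $X_\nu$ with group $\Z^{qn}\rtimes\sym_\nu$. Consider the space
\[
Z=F(\R^d,\ell)\times\prod_iC(\R^d,m_i)\times T^n
\]
and its regular covering $\widehat Z=F(\R^d,\ell)\times\prod_iF(\R^d,m_i)\times\R^{qn}$, with group $\Lambda=S\times\Z^{qn}$.

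We define two maps $\kappa,\kappa'\colon Z\to X_\nu$. The map $\kappa$ replaces the $i$-th point of $x\in F(\R^d,\ell)$ by a small copy of the $i$-th cluster, as in Step~1 of the proof of Theorem~\ref{thm:lowermain}. It then compresses $\R^d$ radially into a ball which embeds in $\A$. The map $\kappa'$ uses only the coordinates $(t_1,\dots,t_n)\in T^n$, and puts the $j$-th point at $(t_j,j)$. Both maps lift to maps $\widehat Z\to\widehat F$. These lifts are equivariant for the projections of $\Lambda$ to $S$ and to $\Z^{qn}$ respectively.

For $2\le i\le\ell$, let $y_i\in H^q(Z;\Fp)$ be the pullback of the generator of $H^q(S^q;\Fp)$ under the direction map $(x_i-x_1)/|x_i-x_1|$. Let $u\in H^{h+qn}(\Lambda;L)$ be the product of $e$ with the top class of $\Z^{qn}$. The class $y_2\cdots y_\ell$ is non-zero on $F(\R^d,\ell)$, as one sees by letting $x_2,\dots,x_\ell$ move on concentric spheres about $x_1$. By Theorem~\ref{thm:BZ} and the K\"unneth formula,
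\begin{equation}\label{eq:product}
u\,y_2\cdots y_\ell\ne0\quad\text{in }H^*(Z;L).
\end{equation}

Suppose that $\TC(X_\nu)<k$. Pulling back a motion planner along $(\kappa,\kappa')$, we cover $Z$ by $k$ open sets on each of which $\kappa$ and $\kappa'$ are homotopic. Let $U$ be a component of one of these sets.

If a loop in $U$ has monodromy $(\sigma,b)\in\Lambda$, then $\sigma$ and $b$ are conjugate in $\Z^{qn}\rtimes\sym_\nu$. So both are trivial, and $U$ lifts to $\widehat Z$. It follows that $\kappa'|_U$ factors through $\R^{qn}$ and is null-homotopic. Then $\kappa|_U$ is null-homotopic too, and so is its lift $U\to\widehat F\subset F(\R^d,n)$. Compose this lift with the direction from a point of the first cluster to a point of the $i$-th cluster. Shrinking the clusters and undoing the compression deforms the composite into the direction map which defines $y_i$. Hence $y_i|_U=0$.

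Thus the covering $\widehat Z\to Z$ is trivial over each of the $k$ open sets, and every $y_i$ vanishes on each of them. On the union of the first $h+qn$ sets, the classifying map of the covering factors through $\Lambda^{*(h+qn)}/\Lambda$. This complex has dimension less than the degree of $u$, so $u$ vanishes on that union. Assign one of the classes $y_2,\dots,y_\ell$ to each of the remaining $\ell-1$ sets. The relative cup product shows that $u\,y_2\cdots y_\ell=0$, contradicting \eqref{eq:product}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The values $2n+2$, $2n$ and $2n-1$ for closed hyperbolic surfaces, punctured surfaces and the annulus each belong to a formula which holds in all dimensions. The third formula contains the term $(d-2)D(n)$, which cannot be seen on surfaces. The same factor $d-2$ explains why ordered and unordered points on the two-dimensional annulus have the same topological complexity, since
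\[
\TC(C(\A,n))-\TC(F(\A,n))=(d-2)\bigl(n-D(n)\bigr).
\]

Several cases remain open here. For closed aspherical manifolds whose fundamental group has a finite index subgroup with non-trivial centre, such as tori and the Klein bottle, we prove only the bounds of Theorem~\ref{thm:all}. The same applies to the finitely many values of $n$ excluded from Theorem~\ref{thm:main}. Our lower bounds use the homology of $\pi_1(M)$, so they do not apply to $\R^d$, and in particular they do not decide the conjecture of \cite{BRM} for the disc.

The bound on chains of centralizers enters the proof of Theorem~\ref{thm:main} only through the inequality \eqref{eq:r}. We do not know whether it is needed.

\begin{question}
Let $M$ be a closed aspherical $d$-manifold such that every finite index subgroup of $\pi_1(M)$ has trivial centre. Is $\TC(C(M,n))=2(d-1)n+2$ for all sufficiently large $n$?
\end{question}

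\end{document}
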